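\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\numberwithin{equation}{section}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Hess{\operatorname{Hess}}
\newcommand\codim{\operatorname{codim}}
\renewcommand\gg{\mathfrak g}
\newcommand\ga{\mathfrak a}
\newcommand\gk{\mathfrak k}
\newcommand\gm{\mathfrak m}
\newcommand\gp{\mathfrak p}
\newcommand\gz{\mathfrak z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\cO{\mathcal O}

\title{Equidistant hypersurfaces and symmetric R-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be an irreducible Riemannian symmetric space of noncompact type. We study the Riemannian foliations of codimension one on $M$, with no homogeneity assumption. The normal vectors of such a foliation lie in one orbit of the isometry group, and the foliations of a given type correspond bijectively to the properly embedded connected nonnegative Lagrangian submanifolds of an adjoint orbit. We determine the types of the foliations with nondegenerate Gauss maps, apart from one series and five exceptional cases in which existence remains open. For the root systems $(A_r)$, $(D_r)$, $(E_r)$ and $(F_4)$ they are exactly the symmetric R-spaces. Each type that occurs carries an infinite-dimensional family of foliations. For $SL_3(\R)/SO_3$ we classify all Riemannian foliations of codimension one explicitly, in terms of convex sets.
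\end{abstract}

\maketitle

\section{Introduction}

Let $M=G/K$ be an irreducible Riemannian symmetric space of noncompact type and rank $r$. Berndt and Olmos \cite{BO1} determined when the index of $M$, the least codimension of a proper totally geodesic submanifold, attains its lower bound $r$. The index is now known in all cases \cite{BO2}. They also proved in \cite{BO1} that the non-semisimple maximal totally geodesic submanifolds of $M$ correspond to symmetric R-spaces. These are results about Lie triple systems. In this paper we show that the same submanifolds govern a nonlinear problem whose solutions depend on arbitrary functions.

For $r\geq2$ there is no totally geodesic hypersurface in $M$. There are, however, hypersurfaces which share its main global property, namely that the normal exponential map is a diffeomorphism. The parallel hypersurfaces then form a Riemannian foliation of codimension one. Since $M$ is simply connected, every such foliation consists of the level sets of a function $f:M\to\R$ with $|\nabla f|=1$. We call such an $f$ a \emph{distance function}, and we identify co-oriented foliations with distance functions modulo constants. They are smooth unless stated otherwise.

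Berndt and Tamaru \cite{BT} classified the homogeneous foliations of codimension one. Inhomogeneous examples arise by canonical extension from lower-dimensional totally geodesic submanifolds, see \cite{DV} and \cite{DS}. To our knowledge there has been no general result in higher rank.

Let $\gg=\gk\oplus\gp$ be the Cartan decomposition and $\ga^+$ a closed Weyl chamber in a maximal abelian subspace $\ga\subset\gp$. Let $H^1,\dots,H^r$ be the basis of $\ga$ dual to the simple roots $\alpha_1,\dots,\alpha_r$, numbered as in \cite{BO1}, and let $\delta=\sum\delta_i\alpha_i$ be the highest root. We will see that all gradient vectors of a distance function are $G$-conjugate to one unit vector $H\in\ga^+$, its \emph{type}. By type $H^i$ we mean $H=H^i/|H^i|$. The two endpoints of the normal geodesics define the \emph{Gauss maps} $\zeta^\pm$ from $M$ to two flag manifolds at infinity. The foliation is \emph{nondegenerate} if there is a point at which both Gauss maps are submersions. We denote by $F_H$ the totally geodesic submanifold tangent to the centralizer of $H$ in $\gp$. Our main result is the following.

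\begin{teo}\label{main}
Let $M$ be an irreducible Riemannian symmetric space of noncompact type and rank $r\geq2$.
\begin{itemize}
\item[(i)] Every nondegenerate Riemannian foliation of codimension one on $M$ has type $H^i$ for some $i$. Moreover, either $\delta_i=1$, or the restricted root system and $i$ form one of the pairs
\[
(B_r,r),\quad (C_r,1),\quad (BC_r,1),\quad (BC_r,r),\quad (G_2,1),\quad (G_2,2).
\]
\item[(ii)] Conversely, all these types occur, with the possible exception of $H^1$ for $SO^*_{2n}/U_n$ $(n\geq5)$ and $E_7^{-25}/E_6U_1$, of $H^1$ and $H^2$ for $E_6^{-14}/Spin_{10}U_1$, and of $H^2$ for $G_2^2/SO_4$ and $G_2(\C)/G_2$.
\item[(iii)] Every nondegenerate foliation of type $H$ belongs to a family of such foliations which depends on an arbitrary function of $\codim F_H$ variables. None of them is homogeneous or a canonical extension from a proper submanifold.
\end{itemize}
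\end{teo}

The orbit $K\cdot H$ is a symmetric R-space exactly when $H$ is a multiple of some $H^i$ with $\delta_i=1$ \cite{KN}. By \cite[Theorem 1.2]{BO1} this is also the condition for $F_H$ to be maximal. We therefore obtain:

\begin{cor}\label{ADE}
Let $r\geq 2$ and let the restricted root system of $M$ be of type $(A_r)$, $(D_r)$, $(E_r)$ or $(F_4)$. For a unit vector $H\in\ga^+$ the following are equivalent:
\begin{itemize}
\item[(i)] $M$ has a nondegenerate Riemannian foliation of codimension one and type $H$;
\item[(ii)] $K\cdot H$ is a symmetric R-space;
\item[(iii)] $F_H$ is a maximal totally geodesic submanifold of $M$.
\end{itemize}
In particular, there is no such foliation for $(E_8)$ and $(F_4)$.
\end{cor}

The restriction in Theorem \ref{main}(i) is global: every unit vector is normal to germs of hypersurfaces with nondegenerate Gauss maps.

The next result parametrizes all foliations, degenerate or not. The adjoint orbit $\cO_H=\Ad(G)H$ has an invariant symplectic form $\omega$ and an invariant pseudo-Riemannian metric $Q$ of split signature, see \eqref{forms}.

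\begin{teo}\label{corr}
Let $M$ be an irreducible Riemannian symmetric space of noncompact type. Every distance function on $M$ has a constant type $H$, and its gradient lines fill out a partition of $M$ into totally geodesic submanifolds congruent to $F_H$. The Riemannian foliations of codimension one and type $H$ correspond bijectively to the properly embedded connected Lagrangian submanifolds $L\subset\cO_H$ with $Q|_{TL}\geq0$. The foliation is nondegenerate if and only if $Q|_{TL}$ is positive definite at some point.
\end{teo}

For $SL_n(\R)/SO_n$ we can be more explicit. Regard this space as the set of positive definite quadratic forms $q$ on $\R^n$ of determinant one. Choose $\kappa>0$ such that the Busemann functions $q\mapsto\kappa\log q(v)$ have unit gradient. Let $\mathcal C_n$ be the set of nonempty closed convex sets $\Sigma\subset\R^n$ with $0\notin\Sigma$ and $t\Sigma\subset\Sigma$ for all $t\geq1$, and put
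\[
f_\Sigma(q)=-\kappa\log\min_{v\in\Sigma}q(v).
\]

\begin{teo}\label{SL}
\begin{itemize}
\item[(i)] For $n\geq2$ the distance functions of class $C^1$ and type $H^1$ on $SL_n(\R)/SO_n$ are exactly the functions $f_\Sigma$ with $\Sigma\in\mathcal C_n$. The function determines $\Sigma$ up to sign.
\item[(ii)] The distance functions of class $C^1$ on $SL_3(\R)/SO_3$ are exactly the functions
\[
\pm f_\Sigma\quad(\Sigma\in\mathcal C_3)\qquad\text{and}\qquad
-\cos\varphi\; b_\tau+\sin\varphi\; f_\Sigma\circ\pi_\tau\quad(\Sigma\in\mathcal C_2,\ 0<\varphi<\pi).
\]
Here $\tau$ is a vertex of the building at infinity, $b_\tau$ is a Busemann function of $\tau$, and $\pi_\tau$ is the horospherical projection onto the boundary component $SL_2(\R)/SO_2$ of $\tau$, which carries the induced metric.
\end{itemize}
\end{teo}

We do not settle the cases excluded in Theorem \ref{main}(ii). For other spaces of higher rank we also have no explicit list of the degenerate foliations.

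Several ingredients have known antecedents. For real hyperbolic spaces, the relation between hypersurfaces with small principal curvatures, their Gauss maps and the space of oriented geodesics is due to Epstein \cite{Ep} and has been developed in \cite{ES} and \cite{GS}. Theorem \ref{corr} extends this picture. The metric $Q$ is of the kind used in optimal transport by Kim and McCann \cite{KM}. Davalo \cite{Da} compared second fundamental forms with Hessians of Busemann functions in higher rank. The proof of Theorem \ref{main}(i) was suggested by the colourings of projective planes of Hales and Straus \cite{HS}, although we use none of their results.

The paper is organized as follows. Section \ref{prelim} fixes notation, and Section \ref{lagr} contains the proof of Theorem \ref{corr}. In Section \ref{colour} we show that a distance function colours certain Weyl chambers at infinity by elements of the Weyl group orbit of its type. In Section \ref{examples} we construct foliations from symmetric R-spaces and restrict them to totally geodesic submanifolds. In Section \ref{class} we prove Theorem \ref{main}. The main step is that the colouring of a rank two residue is preserved by projectivities, which is impossible if the colour is regular. In Section \ref{appl} we prove Theorem \ref{SL}.

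\section{Symmetric spaces and their buildings at infinity}\label{prelim}

We refer to \cite{Eb} for the geometry at infinity and to \cite{AB} for buildings. Let $G=I^o(M)$, let $o$ be the point fixed by $K$, and let $\theta$ be the Cartan involution. The metric on $T_oM=\gp$ is the restriction of the Killing form $B$. We denote by $W$ the Weyl group and by $\gg_\alpha$ the restricted root spaces. The subgroups $N$ and $N^-$ correspond to the positive and to the negative roots.

For $\xi\in\gp$ let $S_\xi$ be the nonnegative square root of $\ad(\xi)^2|_\gp$. Its kernel is the centralizer $\gz(\xi)$ of $\xi$ in $\gp$, and its image is $\gm(\xi)=\gp\ominus\gz(\xi)$. By homogeneity we use this notation at all points of $M$. The union of the geodesics parallel to a geodesic of type $H$ is its \emph{parallel set}. It is congruent to $F_H$.

We write $[\xi]\in\partial M$ for the endpoint of the ray with initial vector $\xi$, and $\angle$ for the Tits angle. The Tits angle is lower semicontinuous in the cone topology. The points at infinity of type $H$ form the flag manifold $G\cdot[H]=K\cdot[H]$, which has dimension $\dim\gm(H)$. A Busemann function $b_\zeta$ is smooth, $-\nabla b_\zeta$ is the unit vector $\xi$ pointing to $\zeta$, and $\Hess b_\zeta=S_\xi$. For every ray $\gamma$ with endpoint $\eta$ we have
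\begin{equation}\label{slopeb}
\lim_{t\to\infty}b_\zeta(\gamma(t))/t=-\cos\angle(\eta,\zeta).
\end{equation}

The type map identifies each closed chamber $c\subset\partial M$ with the set of unit vectors in $\ga^+$. If $\zeta$ has type $H$, then $c$ and $\zeta$ lie in a common apartment. Hence there is a unique $\rho(c,\zeta)\in W\cdot H$ with
\[
\cos\angle(\eta,\zeta)=\langle\rho(c,\zeta),\eta\rangle\qquad\text{for all }\eta\in c.
\]
The map $\rho$ is $G$-invariant. We write $\nu\leq\nu'$ if $\langle\nu,\eta\rangle\leq\langle\nu',\eta\rangle$ for all $\eta\in\ga^+$. The condition $\rho(c,\zeta)\geq\nu$ is closed in $(c,\zeta)$. If $c$ and $d$ are $s$-adjacent for a simple reflection $s$, then $\rho(d,\zeta)$ equals $\rho(c,\zeta)$ or $s\rho(c,\zeta)$. We regard a panel as the set of chambers containing it. The chamber at infinity of $\ga^+$ is denoted by $c_0$.

\section{Distance functions and Lagrangian submanifolds}\label{lagr}

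\begin{prop}\label{sandwich}
Let $f$ be a distance function of class $C^1$, let $p\in M$ and $\xi=\nabla f(p)$. Let $\zeta^\pm(p)$ be the endpoints of the geodesic $\gamma$ with $\gamma'(0)=\xi$, and let $b^\pm$ be their Busemann functions vanishing at $p$. Then
\begin{equation}\label{sand}
-b^+\leq f-f(p)\leq b^-.
\end{equation}
On the parallel set $P_p$ of $\gamma$ the field $\nabla f$ is parallel and tangent to $P_p$. The type of $\nabla f$ is constant on $M$.
\end{prop}

\begin{proof}
The function $f$ is $1$-Lipschitz and increases with unit speed along any integral curve of $\nabla f$. So these curves are geodesics and $f(\gamma(t))=f(p)+t$. Letting $t\to\pm\infty$ in $|f(x)-f(p)-t|\leq d(x,\gamma(t))$ gives \eqref{sand}. On $P_p$ we have $b^++b^-=0$. Hence both inequalities are equalities there, and $\nabla f=-\nabla b^+$ on $P_p$.

The Hessians of Busemann functions are uniformly bounded, so \eqref{sand} shows that $f$ is of class $C^{1,1}$. Wherever $A=\Hess f$ exists, we have
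\begin{equation}\label{AS}
-S_\xi\leq A\leq S_\xi,
\end{equation}
and so $A$ vanishes on $\gz(\xi)$. Let $\phi$ be a $K$-invariant polynomial on $\gp$, regarded as a function on $TM$. Its gradient at $\xi$ is perpendicular to $[\gk,\xi]$ and thus lies in $\gz(\xi)$. The differential $w\mapsto\langle\nabla\phi(\xi),Aw\rangle$ of the locally Lipschitz function $\phi(\nabla f)$ therefore vanishes almost everywhere. Since the invariant polynomials separate the $K$-orbits, the type is constant.
\end{proof}

The tangent vectors of $\cO_H$ at $H$ are the vectors $[Z,H]$ with $Z=Z_++Z_-$, where $Z_\pm\in\bigoplus_{\pm\alpha(H)>0}\gg_\alpha$. The formulas
\begin{equation}\label{forms}
\omega([Z,H],[Z',H])=B(H,[Z,Z']),\qquad Q([Z,H])=2B([H,Z_+],Z_-)
\end{equation}
are invariant under the centralizer of $H$, and define $\omega$ and $Q$ on $\cO_H$.

Let $E\subset TM$ be the set of vectors of type $H$, and let $\mu:E\to\cO_H$ be the $G$-equivariant fibration with $\mu(H)=H$. Its fibre through $\xi$ is the parallel extension of $\xi$ to its parallel set. We describe a tangent vector of $E$ at $\xi$ by its horizontal and vertical parts $(w,w')\in T_pM\times\gm(\xi)$. With $S=S_\xi$ we have
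\begin{equation}\label{pull}
\begin{split}
\mu^*\omega((w,w'),(v,v'))&=\langle w,v'\rangle-\langle v,w'\rangle,\\
\mu^*Q(w,w')&=\langle Sw,w\rangle-\langle S^{-1}w',w'\rangle.
\end{split}
\end{equation}
Indeed, at $\xi=H$ an element $Z\in\gg$ generates the vector $(Z_\gp,[Z_\gk,H])$, which gives the first formula. For $Z=Z_++Z_-$ put $w_\pm=(Z_\pm)_\gp$. Then $w=w_++w_-$ and $w'=S(w_--w_+)$, so the right side of the second formula is $4\langle Sw_+,w_-\rangle=2B([H,Z_+],Z_-)$.

\begin{proof}[Proof of Theorem \ref{corr}]
The first statement is Proposition \ref{sandwich}. Let $f$ have type $H$. The graph of $\nabla f$ is a properly embedded connected submanifold of $E$ and a union of fibres of $\mu$. So it equals $\mu^{-1}(L)$ for a properly embedded connected submanifold $L$ of dimension $\dim\gm(H)=\frac12\dim\cO_H$. Its tangent vectors are the pairs $(w,Aw)$. Since $A$ is symmetric, $L$ is Lagrangian. On $\gm(\xi)$ put $T=S^{-1/2}AS^{-1/2}$ and $u=S^{1/2}w$. Then
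\[
\mu^*Q(w,Aw)=|u|^2-|Tu|^2,
\]
which is nonnegative by \eqref{AS}.

Conversely, let $L$ be as in the theorem. Then $\mu^{-1}(L)$ is a properly embedded connected submanifold of $E$ of dimension $\dim M$. Its projection to $M$ is proper, because $E\to M$ has compact fibres. It is an immersion, because $\mu^*Q(0,w')<0$ for $w'\neq0$. So it is a covering, and hence a diffeomorphism. Thus $\mu^{-1}(L)$ is the graph of a unit vector field. By \eqref{pull} the covariant derivative of this field is symmetric, so the field is a gradient. The two constructions are inverse to each other.

The fields $-\nabla b^+$ and $\nabla b^-$ have constant endpoints $\zeta^+(p)$ and $\zeta^-(p)$ respectively, and their covariant derivatives at $p$ are $-S$ and $S$. Hence $\ker d_p\zeta^\pm=\ker(S\pm A)$. Both Gauss maps are therefore submersions at $p$ exactly when $S+A$ and $S-A$ are positive definite on $\gm(\xi)$. This means $\|T\|<1$, that is, $Q$ is positive definite on $T_{\mu(\xi)}L$.
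\end{proof}

\section{Colourings of chambers}\label{colour}

In this section $f$ is a distance function of class $C^1$ and type $H$. Let $C^\pm$ be the closure of $\zeta^\pm(M)$ in its flag manifold. If $\gamma$ is a ray to a point $\eta$ of a chamber $c$, then \eqref{slopeb} and \eqref{sand} give, for all $x,y\in M$,
\begin{equation}\label{slopes}
\langle\rho(c,\zeta^+(x)),\eta\rangle\leq\liminf_{t\to\infty}\frac{f(\gamma(t))}t\leq\limsup_{t\to\infty}\frac{f(\gamma(t))}t\leq-\langle\rho(c,\zeta^-(y)),\eta\rangle.
\end{equation}

We call $\nu\in W\cdot H$ \emph{admissible} for $c$ if there are $\zeta^\pm\in C^\pm$ with
\[
\rho(c,\zeta^+)\geq\nu\qquad\text{and}\qquad\rho(c,\zeta^-)\geq-\nu.
\]
If exactly one $\nu$ is admissible, we say that $c$ has \emph{colour} $\nu$.

\begin{lema}\label{cover}{\sc (Covering Lemma)}
Every chamber has an admissible vector. If $c$ has colour $\nu$, then $f(\gamma(t))/t\to\langle\nu,\eta\rangle$ for every ray $\gamma$ to a point $\eta\in c$.
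\end{lema}

\begin{proof}
We may assume that $c=c_0$. Let $\eta$ be an interior point of $c$, put $a_t=\exp(t\eta)$, and let $\xi_t\in K\cdot H$ be the vector with $da_t(\xi_t)=\nabla f(a_to)$. Then $\zeta^\pm(a_to)=a_t[\pm\xi_t]$. Let $\xi=\lim\xi_{t_n}$ for some sequence $t_n\to\infty$. We claim that $\nu\in W\cdot H$ is admissible whenever $[\xi]$ is antipodal to $[-\nu]$.

Let $N_\nu$ be the group with Lie algebra $\bigoplus_{\alpha(\nu)<0}\gg_\alpha$. The points antipodal to $[-\nu]$ form an open subset of the flag manifold, which is parametrized diffeomorphically by
\begin{equation}\label{chart}
(N_\nu\cap N^-)\times(N_\nu\cap N)\ni(u,v)\mapsto uv[\nu].
\end{equation}
For large $n$ we thus have $[\xi_{t_n}]=u_nv_n[\nu]$ with $u_n$ bounded. Conjugation by $a_t$ contracts $N^-$ and preserves $N$. Hence $a_{t_n}[\xi_{t_n}]=u'_nv'_n[\nu]$ with $u_n'\to e$ and $v_n'\in N$. Since $N$ fixes $c$, we have $\rho(c,v_n'[\nu])=\nu$. Any accumulation point $\zeta^+$ of this sequence therefore lies in $C^+$ and satisfies $\rho(c,\zeta^+)\geq\nu$. Applying the geodesic symmetry at $o$, we see that $[-\xi]$ is antipodal to $[\nu]$. The same argument then gives $\zeta^-\in C^-$ with $\rho(c,\zeta^-)\geq-\nu$. This proves the claim.

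By the Bruhat decomposition, $[\xi]$ lies in $(N_{\nu_1}\cap N)[\nu_1]$ and in $(N_{\nu_2}\cap N^-)[\nu_2]$ for some $\nu_1,\nu_2\in W\cdot H$. Both vectors are admissible by the claim. If $c$ has colour $\nu$, then $\nu_1=\nu_2=\nu$, and the injectivity of \eqref{chart} gives $\xi=\nu$. So $\xi_t\to\nu$ and $\frac d{dt}f(a_to)=\langle\xi_t,\eta\rangle\to\langle\nu,\eta\rangle$. Since $f$ is Lipschitz, the assertion follows for all rays to $\eta$, and by continuity for all $\eta\in c$.
\end{proof}

\begin{lema}\label{pure}
The chambers of a given colour form an open set. If $c$ has colour $\nu$, then:
\begin{itemize}
\item[(i)] $\rho(c,\zeta^+)\leq\nu$ and $\rho(c,\zeta^-)\leq-\nu$ for all $\zeta^\pm\in C^\pm$;
\item[(ii)] if $d$ is $s$-adjacent to $c$, then only $\nu$ and $s\nu$ can be admissible for $d$.
\end{itemize}
\end{lema}

\begin{proof}
Since $C^\pm$ are compact, the chambers for which a given vector is admissible form a closed set. Together with Lemma \ref{cover} this gives openness.

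For points in the image of a Gauss map, (i) follows from \eqref{slopes} and Lemma \ref{cover}. For $\zeta\in C^+$ choose $k_n\to e$ in $K$ with $k_n\zeta\in\zeta^+(M)$. For large $n$ the chamber $k_nc$ has colour $\nu$, so $\rho(c,\zeta)=\rho(k_nc,k_n\zeta)\leq\nu$. The argument for $C^-$ is the same.

If $\nu'$ is admissible for $d$, then (i) shows that $\langle\nu',\eta\rangle=\langle\nu,\eta\rangle$ for all $\eta$ in the common face of $c$ and $d$. Since $|\nu'|=|\nu|$, this gives (ii).
\end{proof}

\begin{lema}\label{apartment}
Assume that both Gauss maps are submersions at $o$ and that $\nabla f(o)=\nu\in\ga$. Then $wc_0$ has colour $w^{-1}\nu$ for every $w\in W$.
\end{lema}

\begin{proof}
Put $c=wc_0$ and $\lambda=w^{-1}\nu$, so that $\rho(c,[\pm\nu])=\pm\lambda$. For $\zeta\in C^+$ choose $k_n\to e$ with $k_n\zeta\in\zeta^+(M)$. Since $[-\nu]$ is an interior point of $\zeta^-(M)$, we have $k_n[-\nu]\in\zeta^-(M)$ for large $n$. Applying \eqref{slopes} to $k_nc$ gives $\rho(c,\zeta)\leq\lambda$. In the same way $\rho(c,\zeta)\leq-\lambda$ for all $\zeta\in C^-$. So $\lambda$ is the only admissible vector.
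\end{proof}

\section{Examples of nondegenerate foliations}\label{examples}

\begin{prop}\label{Rspace}
If $\delta_i=1$, then $M$ has a foliation of type $H^i$ which is nondegenerate at every point.
\end{prop}

\begin{proof}
Put $H=H^i/|H^i|$. The eigenvalues of $\ad(H^i)$ are $0$ and $\pm1$. Let $\iota$ be the involution of $\gg$ which is the identity on the centralizer $\gg^0$ of $H$ and minus the identity on the other two eigenspaces. It commutes with $\theta$. The involution $\sigma=\theta\iota$ satisfies $\sigma H=-H$ and has fixed algebra $\gg^\sigma=(\gk\cap\gg^0)\oplus\gm(H)$.

The map $-\sigma$ is an involution of $\cO_H$. Let $L$ be the component through $H$ of its fixed point set. It is properly embedded, and its tangent space at $Y$ is $[\gg^\sigma,Y]$. So $L$ is an orbit of the connected group with Lie algebra $\gg^\sigma$. In the notation of \eqref{pull}, $T_HL$ is the image of $\{(w,0)\mid w\in\gm(H)\}$. Hence $L$ is Lagrangian and $Q|_{TL}$ is positive definite. Now apply Theorem \ref{corr}.
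\end{proof}

The totally geodesic submanifolds in this partition of $M$ are the normal spaces of the reflective submanifold tangent to $\gm(H)$. This reflective submanifold also underlies the symmetric submanifolds of \cite{BENT}.

\begin{lema}\label{restrict}{\sc (Restriction Lemma)}
Let $M\subset M'=G'/K'$ be a totally geodesic embedding of irreducible symmetric spaces of noncompact type, with $\gp\subset\gp'$. Let $f'$ be a distance function of type $H'$ on $M'$ which is nondegenerate at $o$. Assume that the orthogonal projection $\gp'\to\gp$ maps all vectors in $K'\cdot H'$ to vectors of the same length $\ell>0$. Then $f=\ell^{-1}f'|_M$ is a distance function for the induced metric, and it is nondegenerate at $o$.
\end{lema}

\begin{proof}
By homogeneity the assumption holds at all points of $M$. So the restriction of any distance function of type $H'$, divided by $\ell$, is a distance function. Put $\xi'=\nabla f'(o)$ and $\xi=\nabla f(o)$. Let $b'$ be the Busemann function of $M'$ with $\nabla b'(o)=\xi'$, and put $\beta=\ell^{-1}b'|_M$. Applying \eqref{AS} to $\beta$, we get at $o$
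\[
S_\xi-\Hess f\geq\Hess\beta-\Hess f=\ell^{-1}(S_{\xi'}-\Hess f')|_\gp
\]
as quadratic forms. The right side is positive on every $w\in\gp$ with $[\xi',w]\neq0$. The orthogonal complement of $\gg$ in $\gg'$ is $\ad(\gg)$-invariant, so $[\xi',w]=0$ implies $[\xi,w]=0$. Thus $S_\xi-\Hess f$ is positive definite on $\gm(\xi)$. Replacing $f'$ by $-f'$ gives the same for $S_\xi+\Hess f$.
\end{proof}

\begin{prop}\label{more}
Each space $M=G/K$ in Table \ref{tab} has a nondegenerate foliation of the indicated type.
\end{prop}

\begin{table}[h]
\caption{Foliations obtained by restriction from symmetric R-spaces}\label{tab}
{\footnotesize
\begin{tabular}{|lllll|}
\hline
 & $G$ & Type & $G'$ & $K'\cdot H'$\\
\hline
1 & $SO^o_{r,r+k}$, $SU_{r,r+k}$, & $H^r$ & $SO^o_{r+k,r+k}$, $SU_{r+k,r+k}$, & unitary matrices\\
 & $Sp_{r,r+k}$ $(k\geq1)$ & & $Sp_{r+k,r+k}$ & over $\R$, $\C$, $\mathbb H$\\
2 & $SO_{2r+1}(\C)$ & $H^r$ & $SO_{2r+2}(\C)$ & skew orthogonal matrices\\
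3 & $SO^*_{4r+2}$ & $H^r$ & $SO^*_{4r+4}$ & skew-symmetric unitary matrices\\
4 & $SU_{r,r+k}$ $(k\geq0)$ & $H^1$ & $SO^o_{2r,2r+2k}$ & real maps of rank one\\
 & $Sp_{r,r+k}$ $(k\geq0)$ & $H^1$ & $SO^o_{4r,4r+4k}$ & real maps of rank one\\
5 & $Sp_r(\R)$, $Sp_r(\C)$ & $H^1$ & $SL_{2r}(\R)$, $SL_{2r}(\C)$ & $\R P^{2r-1}$, $\C P^{2r-1}$\\
6 & $G_2^2$, $G_2(\C)$ & $H^1$ & $SO^o_{3,4}$, $SO_7(\C)$ & null lines\\
\hline
\end{tabular}}
\end{table}

\begin{proof}
In each row $K'\cdot H'$ is a symmetric R-space. The matrices in the last column are understood up to a common scalar, and the orbit may be only a component of the set described. By Proposition \ref{Rspace} and Lemma \ref{restrict} it suffices to check that the projection has constant nonzero length. The type can then be read off from any one projected vector.

In row 1 the projection selects $r$ rows of a unitary matrix. These are orthonormal, so all singular values are equal and the type is $H^r$. In rows 2 and 3 it deletes the last row and column. Both have length one and their common entry is zero, so the length of the projection is constant. For the standard block diagonal matrix we get $r$ equal blocks, which is type $H^r$.

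In row 4 let $d\in\{2,4\}$ be the dimension of $\C$ or $\mathbb H$. Averaging over the unit scalars sends the real map $x\otimes y$, with $|x|=|y|=1$, to the map $\frac1dxy^*$. This has constant length and type $H^1$.

In rows 5 and 6 the group $K$ is transitive on $K'\cdot H'$ (see \cite{On}), so the length is constant. The projection of $H'$ is dual to the highest weight of the standard representation of $G$, and hence is a nonzero multiple of $H^1$.
\end{proof}

\section{The classification}\label{class}

\begin{prop}\label{obstruction}{\sc (Rank Two Obstruction)}
Assume that $M$ has a nondegenerate foliation of type $H$. Let $\alpha,\beta$ be adjacent simple roots. Then every $\nu\in W\cdot H$ is annihilated by some root in the span of $\alpha$ and $\beta$.
\end{prop}

\begin{proof}
Let $s,t$ be the reflections in $\alpha,\beta$. They generate a dihedral group $D$ of order $2m$ with $m\geq3$. If the statement is false, there is $\nu\in W\cdot H$ with $\alpha(\nu)>0$ and $\beta(\nu)>0$. After applying an isometry we may assume that both Gauss maps are submersions at $o$ and that $\nabla f(o)=\nu$.

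Let $R$ be the residue of type $\{s,t\}$ containing $c_0$. It is a generalized $m$-gon, with Weyl distance $\Delta:R\times R\to D$. We say that a chamber in $R$ has \emph{label} $w\in D$ if it has colour $w^{-1}\nu$. Different labels are different colours. By Lemma \ref{apartment}, $wc_0$ has label $w$. For $0\leq k\leq m$ let $w_k\in D$ be the alternating word $tst\cdots$ of length $k$. In the Bruhat order of $D$, $w\preceq u$ means that $w=u$ or that $w$ is shorter than $u$.

\smallskip
\emph{Step 1. If $c\in R$ has label $e$ and $w^{-1}\nu$ is admissible for $d\in R$, where $w\in D$, then $w\preceq\Delta(c,d)$.}

Choose $\zeta\in C^-$ with $\rho(d,\zeta)\geq-w^{-1}\nu$, and put $\lambda=-\rho(c,\zeta)$. Lemma \ref{pure}(i) gives $\lambda\geq\nu$. Following a minimal gallery from $c$ to $d$, we get $\rho(d,\zeta)=-u^{-1}\lambda$ for some $u\preceq\Delta(c,d)$. So $u^{-1}\lambda\leq w^{-1}\nu$.

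If $\alpha_j\notin\{\alpha,\beta\}$, then $D$ fixes $H^j$, and the two inequalities give $\langle\lambda-\nu,H^j\rangle=0$. Hence $\lambda-\nu$ is a nonnegative combination of the vectors dual to $\alpha$ and $\beta$. Since $|\lambda|=|\nu|$ and $\alpha(\nu),\beta(\nu)>0$, it follows that $\lambda=\nu$. Thus $u^{-1}\nu\leq w^{-1}\nu$.

Consider now the plane spanned by $\alpha$ and $\beta$, divided into $2m$ sectors labelled by $D$. The projection of $\nu$ is interior to the sector $e$. The last inequality says that each bounding ray of the sector $w$ is at least as close to this projection as the ray of the same type of the sector $u$. Among the rays of one type, the angle with the projection of $\nu$ increases strictly with the length of the shortest adjacent sector. Therefore $w\preceq u$, which proves Step 1.

\smallskip
By Step 1, a chamber with label $e$ and a chamber with label $w_m$ are opposite in $R$. Recall that the projections between two opposite panels are mutually inverse bijections.

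\smallskip
\emph{Step 2. Let $\sigma_1,\sigma_2$ be the $s$-panels of two chambers with label $e$. Let $c'$ have label $w_m$, and let $\sigma'$ be its panel opposite to $\sigma_1$ and $\sigma_2$. Then $\operatorname{proj}_{\sigma_2}\circ\operatorname{proj}_{\sigma'}:\sigma_1\to\sigma_2$ sends chambers with label $e$ to chambers with label $e$.}

Let $c\in\sigma_1$ have label $e$ and put $d=\operatorname{proj}_{\sigma'}(c)$, so that $\Delta(c,d)=w_{m-1}$. By Lemma \ref{pure}(ii), only the labels $w_m$ and $w_{m-1}$ can be admissible for $d$. Step 1 excludes $w_m$. So $d$ has label $w_{m-1}$ by Lemma \ref{cover}.

Put $d_0=\operatorname{proj}_{\sigma_2}(d)$, and let $d_0,d_1,\dots,d_{m-1}=d$ be the gallery with $\Delta(d_0,d_k)=w_k$. Let $c_2\in\sigma_2$ have label $e$. Then $\Delta(c_2,d_k)\in\{w_k,sw_k\}$. Suppose that $d_{k+1}$ has label $w_{k+1}$, where $k\leq m-2$. By Lemma \ref{pure}(ii), only $w_{k+1}$ and $w_k$ can be admissible for $d_k$. The elements $w_{k+1}$ and $sw_k$ have the same length $k+1<m$ and different first letters. So Step 1 excludes $w_{k+1}$, and $d_k$ has label $w_k$. By descending induction, $d_0$ has label $e$. This proves Step 2.

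\smallskip
Note that if $g\in G$ fixes every chamber in $\sigma'$ and maps $\sigma_1$ to $\sigma_2$, then $g$ induces the map in Step 2.

\smallskip
\emph{Step 3.} Let $\sigma_0$ be the $s$-panel of $c_0$, let $\sigma_0'$ be the opposite panel of $w_mc_0$, and let $Z\subset\sigma_0$ be the set of chambers with label $e$. Choose an $\mathfrak{sl}_2$-triple with nilpotent elements in $\gg_{\pm\beta}$ and semisimple element $h\in\ga$. Let $u(x)$ and $v(y)$ be the images in $G$ of
\[
\begin{pmatrix}1&x\\0&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&0\\y&1\end{pmatrix}.
\]
These elements preserve $R$. The root $\beta$ is positive on the face defining $\sigma_0$ and negative on the face defining $\sigma_0'$. So $u(x)$ fixes every chamber in $\sigma_0$, and $v(y)$ fixes every chamber in $\sigma_0'$.

Let $x$ and $y$ be small. By Lemma \ref{pure}, $v(y)c_0$ has label $e$ and $u(x)w_mc_0$ has label $w_m$. Put $\sigma_1=v(y)\sigma_0$ and $\sigma_1'=u(x)\sigma_0'$, and define
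\[
n=u(x)\,v\!\left(\frac{-y}{1-xy}\right)u(-x).
\]
Then $n$ fixes every chamber in $\sigma_1'$. Matrix multiplication shows that $nv(y)$ is upper triangular with diagonal entries $1-xy$ and $(1-xy)^{-1}$. Hence $n\sigma_1=\sigma_0$, and $nv(y)$ acts on $\sigma_0$ as $\exp(\log(1-xy)h)$.

Step 2 applies to $v(y):\sigma_0\to\sigma_1$ with $\sigma'=\sigma_0'$, and to $n:\sigma_1\to\sigma_0$ with $\sigma'=\sigma_1'$. Therefore $nv(y)Z\subset Z$. Since $xy$ can have either sign, $Z$ is invariant under $\exp(\R h)$.

The chambers in $\sigma_0\setminus\{sc_0\}$ are the chambers $\exp(V)c_0$ with $V\in\gg_{-\alpha}\oplus\gg_{-2\alpha}$. Since $\alpha(h)\neq0$, the group $\exp(\R h)$ acts on this set by nontrivial dilations centred at $c_0$. As $Z$ contains a neighbourhood of $c_0$ in $\sigma_0$, it contains $\sigma_0\setminus\{sc_0\}$. But all chambers near $sc_0$ have label $s$. This is a contradiction.
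\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) The roots in a plane spanned by two roots form a subsystem which is $W$-conjugate to one generated by two simple roots \cite[VI.1.7, Proposition 24]{Bou}. So Proposition \ref{obstruction} says:
\begin{itemize}
\item[$(*)$] if the roots in a plane form an irreducible system of rank two, then one of them vanishes on $H$.
\end{itemize}

Assume first that the root system is simply laced. For a root $\gamma$, let $\chi(\gamma)$ be the sum of its coefficients at the simple roots which do not vanish on $H$. Suppose that $\chi(\delta)\geq2$. We can reach $\delta$ from a simple root by adding one simple root at a time, passing only through roots. So there are a positive root $\gamma$ and a simple root $\alpha_j$ such that $\gamma+\alpha_j$ is a root and $\chi(\gamma)=\chi(\alpha_j)=1$. The plane of $\gamma$ and $\alpha_j$ violates $(*)$. Hence $\chi(\delta)=1$, that is, the type is $H^i$ with $\delta_i=1$.

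For $(B_r)$, $(C_r)$ and $(BC_r)$ write $H=(h_1,\dots,h_r)$ with $h_1\geq\dots\geq h_r\geq0$. The coordinate planes show that all nonzero $h_j$ are equal. If $h_2>0$ and $h_r=0$, then the plane of $e_1-e_r$ and $e_2+e_r$ violates $(*)$. So the type is $H^1$ or $H^r$. For $(G_2)$, condition $(*)$ says that $H$ is singular.

In $(F_4)$ the long roots and the short roots each form a system of type $(D_4)$. Their subsystems of type $(A_2)$ are plane sections of $(F_4)$, so the simply laced argument applies to both. For the long roots it shows that $H$ is proportional to a short root, and for the short roots that $H$ is proportional to a long root. This is impossible.

(ii) Compare Propositions \ref{Rspace} and \ref{more} with the list of restricted root systems in \cite[Table 1]{BO1}.

(iii) Let $L$ be the Lagrangian submanifold of the foliation. Its dimension is $\codim F_H$. Choose a small ball in $L$ on whose closure $Q|_{TL}$ is positive definite, and identify a neighbourhood of the ball in $\cO_H$ symplectically with a neighbourhood of the zero section in its cotangent bundle. Replace the ball by the graph of $d\phi$, where $\phi$ is any $C^2$-small function supported in a fixed smaller ball. The new submanifold satisfies the conditions of Theorem \ref{corr}, and different functions give different nondegenerate foliations.

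A canonical extension from a proper submanifold is built from a proper parabolic subgroup. A vertex $\tau$ fixed by this subgroup lies in the boundary of every parallel set $P_p$, so that
\[
\angle(\tau,\zeta^+(p))+\angle(\tau,\zeta^-(p))=\pi\qquad\text{for all }p.
\]
By \cite{BT}, the homogeneous foliations are of this kind when $r\geq2$. For a nondegenerate foliation, however, we can choose $p$ such that both $\zeta^\pm(p)$ lie in the open Bruhat cells of a chamber containing $\tau$. Both angles are then as large as their types allow. Since $W$ acts irreducibly, both exceed $\pi/2$.
\end{proof}

\section{Further applications}\label{appl}

We now prove Theorem \ref{SL}. For a quadratic form $q$ we denote by $q^{-1}$ the dual form. For $v\neq0$ and a covector $l\neq0$ we have
\begin{equation}\label{CS}
\inf_q\,q(v)\,q^{-1}(l)=l(v)^2 .
\end{equation}
The functions $\kappa\log q(v)$ and $\kappa\log q^{-1}(l)$ are the Busemann functions of the points of type $H^1$ and $H^{n-1}$.

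\begin{proof}[Proof of Theorem \ref{SL}(i)]
Each $q$ attains its minimum on $\Sigma\in\mathcal C_n$ at a unique point $v$, which depends continuously on $q$. So $f_\Sigma$ is of class $C^1$, and its gradient at $q$ is that of $-\kappa\log q(v)$ for this fixed $v$. Thus $f_\Sigma$ is a distance function of type $H^1$.

Conversely, let $f$ be such a function. Choose continuously a vector $v_q$ which represents $\zeta^+(q)$ and satisfies $f(q)=-\kappa\log q(v_q)$. Put $l_q=q(v_q,\cdot)/q(v_q)$. Then \eqref{sand} gives
\[
-\kappa\log q(v_{q_1})\leq f(q)\leq\kappa\log q^{-1}(l_{q_2})\qquad\text{for all }q,q_1,q_2.
\]
By \eqref{CS} we get $|l_{q_2}(v_{q_1})|\geq1$. Since $l_q(v_q)=1$ and $M$ is connected, $l_{q_2}(v_{q_1})\geq1$. So
\[
\Sigma=\{v\mid l_q(v)\geq1\text{ for all }q\}
\]
belongs to $\mathcal C_n$ and contains every $v_q$. For $v\in\Sigma$ we have $q(v)\geq1/q^{-1}(l_q)=q(v_q)$. Hence $f=f_\Sigma$.

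If $\pm v\notin\Sigma$, then the segment $[-v,v]$ misses $\Sigma$. So there is $l$ with $|l(v)|<1$ and $l\geq1$ on $\Sigma$. By \eqref{CS} some $q$ satisfies $q(v)<1/q^{-1}(l)\leq\min_\Sigma q$. Thus $f_\Sigma$ determines $\Sigma\cup-\Sigma$, whose components are $\pm\Sigma$.
\end{proof}

For $n=3$, part (i) applied to $\pm f$ covers the two singular types. The regular types are settled by the next lemma.

\begin{lema}\label{vertex}
Let $f$ be a distance function of class $C^1$ and regular type on $SL_3(\R)/SO_3$. Then the maximal flats $P_p$ have a common vertex at infinity.
\end{lema}

\begin{proof}
The chambers at infinity are the flags (point, line) of $\R P^2$. Let $(x_p,l_p)$ and $(x'_p,l'_p)$ be the chambers containing $\zeta^+(p)$ and $\zeta^-(p)$. The six vertices of $P_p$ are $x_p$, $l_p$, $x_p'$, $l_p'$, the line $x_p\vee x_p'$ and the point $l_p\cap l_p'$. Suppose that none of them is independent of $p$.

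By \eqref{slopes}, $\zeta^+(p)$ and $\zeta^-(p')$ are antipodal for all $p,p'$. So we can represent the points and lines continuously by vectors and covectors with $l'_{p'}(x_p)>0$ and $l_{p'}(x'_p)>0$. Let $X,X',Y,Y'$ be the closed convex cones generated by all $x_p,x_p',l_p,l_p'$ respectively. Then $Y'\geq0$ on $X$ and $Y\geq0$ on $X'$, and each cone has dimension at least two. We use brackets for their projectivizations. We claim that
\begin{equation}\label{dich}
\text{every flag $(z,l)$ satisfies}\quad z\in[X]\cup[X']\quad\text{or}\quad l\in[Y]\cup[Y'].
\end{equation}
Write $H=(h_1,h_2,h_3)$ with $h_1>h_2>h_3$, and let $\nu=(\nu_1,\nu_2,\nu_3)$ be admissible for $(z,l)$. If $\nu_1=h_1$, then some point of $C^+$ is as close to $z$ as its type allows, so $z\in[X]$. Likewise $\nu_1=h_3$ gives $z\in[X']$. Otherwise $\nu_3=h_3$ or $\nu_3=h_1$, which gives $l\in[Y]$ or $l\in[Y']$. This proves \eqref{dich}.

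Say that a line \emph{crosses} a cone if its covector takes both signs on it. Let $\Omega$ be the open set of lines crossing both $X$ and $X'$. Since $x_p\vee x_p'$ is not constant, $X$ and $X'$ contain two-dimensional subcones which span different planes. A line joining generic relative interior points of these subcones belongs to $\Omega$, so $\Omega\neq\emptyset$. Lines in $\Omega$ do not belong to $[Y]\cup[Y']$. By \eqref{dich}, their union is an open set $V\subset[X]\cup[X']$.

Dually, the points crossing both $Y$ and $Y'$ form a nonempty open set $\Omega^*$ disjoint from $[X]\cup[X']$. By \eqref{dich}, every line through a point of $\Omega^*$ belongs to $[Y]\cup[Y']$, and hence not to $\Omega$.

Let $O,O'$ be the projectivized interiors of $X,X'$. Then $O\cup O'$ is dense in $V$. If $O'$ were empty, then $[X]$ would contain all lines in $\Omega$. But $[X]\subset\{l_1l_2\geq0\}$ for two independent covectors $l_1,l_2\in Y'$, and this set contains only lines through the point $l_1\cap l_2$. So $O'\neq\emptyset$, and likewise $O\neq\emptyset$.

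A line in $\Omega$ is connected, meets both $[X]=\overline O$ and $[X']=\overline{O'}$, and is covered by them. So it contains a point $y\in\overline O\cap\overline{O'}$. Let $z\in\Omega^*$. No line through $z$ meets both $O$ and $O'$. If $z\vee y$ met one of these sets, a nearby line through $z$ would meet both. So $z\vee y$ meets neither. As $z$ varies in $\Omega^*$, these lines sweep out an open set which accumulates at $y\in V$ and misses $O\cup O'$. This contradicts the density of $O\cup O'$ in $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SL}(ii)]
The map $(b_\tau,\pi_\tau)$ is a Riemannian submersion onto $\R\times SL_2(\R)/SO_2$. Its fibres are the orbits of the unipotent radical $N_\tau$ of the stabilizer of $\tau$. So the listed functions are distance functions.

Conversely, let $f$ have regular type and let $\tau$ be as in Lemma \ref{vertex}. The continuous function $\langle\nabla f,-\nabla b_\tau\rangle$ takes values in a finite set, because both vectors are tangent to the flat $P_p$ and have fixed types. So it is a constant $\cos\varphi$, and $0<\varphi<\pi$ since $\nabla f$ is regular. The Lipschitz function $f+\cos\varphi\;b_\tau$ is constant along the rays to $\tau$. Two such rays starting in the same $N_\tau$-orbit approach each other, so this function is $N_\tau$-invariant. It therefore equals $\sin\varphi\;g\circ\pi_\tau$ for a distance function $g$ on $SL_2(\R)/SO_2$. By part (i), $g=f_\Sigma$ for some $\Sigma\in\mathcal C_2$.
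\end{proof}

Theorem \ref{main} and Lemma \ref{vertex} suggest that nondegeneracy is needed only to exclude canonical extensions.

\smallskip
{\sc Conjecture.} Let $M$ be an irreducible Riemannian symmetric space of noncompact type and rank at least two. If the type of a distance function on $M$ is not listed in Theorem \ref{main}(i), then the parallel sets $P_p$ have a common point at infinity.

\end{document}
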